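\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\la}{\lambda}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Kempf vanishing for Lusztig varieties]{Kempf vanishing and the Koszul property for Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that dominant line bundles have no higher cohomology on the Lusztig varieties of a regular element, in every characteristic. We also show that the homogeneous coordinate rings of these varieties are Koszul algebras.
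\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a semisimple algebraic group over an algebraically closed field, $B$ a Borel subgroup and $W$ the Weyl group. The basic facts about line bundles on a Schubert variety $X_w\subset G/B$ do not depend on the characteristic. The bundle $L_\la$ has no higher cohomology when $\la$ is dominant. When $L_\la$ is ample, all its sections extend to $G/B$, and the resulting coordinate ring is Cohen--Macaulay and Koszul. See [BK] for these theorems and their history.

\subsection{}
The theory of character sheaves [L] is built on another family of subschemes of $G/B$, the Lusztig varieties
$$ Y_w(x)=\{\,gB \mid g^{-1}xg\in\overline{BwB}\,\},\qquad w\in W,\ x\in G. $$
Among them are the Springer fibres, the Hessenberg varieties of type $A$, and the toric variety of the Weyl chambers.

Brosnan, Hong and Lee [BHL] began to carry the theorems on Schubert varieties over to this family. They take $x$ regular semisimple. They show that $Y_w(x)$ is then Frobenius split in characteristic $p$, and deduce vanishing and extension of sections for ample bundles. For a general dominant weight, their vanishing theorem [BHL, Theorem 1.2] requires the characteristic to be zero or sufficiently large. For earlier results on Hessenberg varieties see [AFZ].

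\subsection{}
This leaves open Kempf vanishing in small characteristic. It also leaves out the regular elements that are not semisimple. For these $Y_w(x)$ need not even be reduced, so a splitting of $Y_w(x)$ is not available.

We prove that
$$ H^i(Y_w(x),L_\la)=0\qquad\text{for } i>0 \text{ and } \la \text{ dominant} $$
in every characteristic, as soon as $Y_w(x)$ has the expected dimension $\ell(w)$. This includes all $w$ when $x$ is any regular element.

Under the same hypothesis we prove the other theorems of 1.1. For $L_\la$ ample, all sections extend to $G/B$, the section ring is Cohen--Macaulay, and the homogeneous coordinate ring is Koszul. The extension and Koszul theorems hold in every $G/P$ and for unions of Lusztig varieties. We also answer the question in [BHL] on the Weyl group symmetry of $H^0(Y_w(x),L_\la)$ when $X_w$ is singular.

\subsection{}
The idea is to treat all $x$ at once. A Lusztig variety is a chain of flags whose two ends have been identified by means of $x$. When $x$ runs through $G$, van der Kallen's filtration of $k[B]$ cuts such a closed chain into open ones, and these belong to the theory of Schubert varieties.

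Section 2 recalls the results we need. Open chains are treated in section 3 and closed chains in section 4. The vanishing theorem is proved in section 5, and the Koszul property in section 6.

\subsection{}
Several ingredients have a history. Donkin [D] used a two-sided filtration of $k[G]$ to study the conjugation action. He and Thomsen [HT] studied Frobenius splittings of total spaces such as $G\times^B\overline{BwB}$. The passage from partial diagonals to the bar complex is due to Inamdar and Mehta [IM] and to Bezrukavnikov [Be]. In section 6 we combine it with a cyclic version, which computes Hochschild homology.

\section{Notation and known results}

\subsection{}
The ground field $k$ is algebraically closed, of any characteristic. We may and do take $G$ simply connected. Fix a maximal torus $T\subset B$ and put $X=G/B$. The line bundle $L_\la$ has weight $-\la$ at the base point, so it is globally generated for dominant $\la$. We put $\nabla(\la)=H^0(X,L_\la)$.

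By a \emph{flag variety} we mean any $X_P=G/P$ with $P\supset B$, and $\pi:X\to X_P$ denotes the projection. For dominant $\nu$, let $X(\nu)$ be the flag variety to which $L_\nu$ descends as an ample bundle.

\subsection{}
A \emph{correspondence} between flag varieties $X'$ and $X''$ is a reduced closed $G$-stable subscheme $S\subset X'\times X''$, possibly empty. It is a locally trivial fibration over either factor, and its fibres are unions of Schubert varieties. The irreducible correspondences in $X\times X$ are the closures $\fX_w$ of the orbits of $(B,wB)$.

For $x\in G$ let $\iota_x:X_P\to X_P\times X_P$ be the map $y\mapsto(y,xy)$. For a correspondence $S\subset X_P\times X_P$ we put
$$ Y_S(x)=\iota_x^{-1}(S), $$
with its natural scheme structure. For $S=\fX_w$ this is $Y_w(x)$.

For a complex $K$ on $X'\times X''$ we write
$$ \Phi_K(M)=\bR p_{1*}(K\otimes^{\bL}p_2^*M). $$
The convolution of kernels is denoted by $*$, so that $\Phi_K\Phi_{K'}=\Phi_{K*K'}$. For $K=\cO_{\fX_w}$ we write $\Phi_w$. The cohomology of a complex means its hypercohomology.

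\subsection{}\label{schubert}
We use the following facts, see chapters 2 and 3 of [BK].
\begin{enumerate}
\item Schubert varieties are Cohen--Macaulay. The intersection of two unions of Schubert varieties is reduced.
\item We have $\bR\pi_*\cO_{X_w}=\cO_{\pi(X_w)}$. For a Bott--Samelson resolution $f$ of $X_w$ we have $\bR f_*\cO=\cO_{X_w}$.
\item In characteristic $p>0$, a product of flag varieties $X_1\times\dots\times X_m$ has a Frobenius splitting that is compatible with the inverse images of all correspondences in $X_j\times X_{j+1}$, for all $j$ simultaneously [BK, Theorem 2.3.10].
\end{enumerate}

\subsection{}\label{PQ}
Let $\nu$ be dominant and $v\in W$. The homogeneous vector bundle
$$ \cP=\Phi_v(L_\nu) $$
on $X$ is said to be of \emph{type $P$}. Its fibre is the dual Joseph module $H^0(X_v,L_\nu)$. In particular $L_\nu$ and $\nabla(\nu)\otimes\cO_X$ are of type $P$.

Let $S\subset X\times X(\nu)$ be the image of $\fX_v$, and let $S'$ be the complement of its open orbit. With $K=\ker(\cO_S\to\cO_{S'})$, the homogeneous vector bundle
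$$ \cQ=\Phi_K(L_\nu) $$
is said to be of \emph{type $Q$}. Its fibre is a minimal relative Schubert module in the sense of [vdK2]. In both definitions the higher direct images vanish. We use the same names for the corresponding $B$-modules.

We need three theorems about these objects. The first two are due to van der Kallen [vdK1] and the third to Mathieu [M]; see also [vdK2].
\begin{enumerate}
\item The $B\times B$-module $k[B]$ has an increasing exhaustive filtration whose quotients have the form $M\boxtimes M'$, with $M$ of type $Q$ and $M'$ of type $P$.
\item If $M$ is of type $Q$ and $M'$ is of type $P$, then $H^i(B,M\otimes M')=0$ for $i>0$.
\item If $\la$ is dominant and $\cP$ is of type $P$, then $L_\la\otimes\cP$ has a filtration by homogeneous subbundles with quotients of type $P$.
\end{enumerate}

\subsection{}\label{regular}
An element $x\in G$ is regular if it lies in only finitely many Borel subgroups. For such $x$,
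\begin{equation}\label{dim}
\dim Y_w(x)=\ell(w)\qquad\text{for all } w\in W.
\end{equation}
Indeed, if $w$ lies in no proper standard parabolic subgroup, the cell $\{gB\mid g^{-1}xg\in BwB\}$ is irreducible of dimension $\ell(w)$ by [HL]. In general let $J$ be the support of $w$. Then $x$ lies in finitely many parabolic subgroups of type $J$, and it is regular in their reductive quotients. The cell is the disjoint union of the corresponding cells for these quotients. For semisimple $x$ see also [BHL, Theorem 1.1].

\section{Links and open chains}

\subsection{}
\begin{definition}
A \emph{link} between two flag varieties is a sheaf of the form
$$ \cO_{S,S'}=\ker(\cO_S\to\cO_{S'}), $$
where $S'\subset S$ are correspondences between them.
\end{definition}

The structure sheaf and the ideal sheaf of a correspondence are links. So is the inverse image of a link under $\pi\times1$. The following lemma also holds with the two factors interchanged.

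\begin{lemma}\label{push}
Let $K=\cO_{S,S'}$ be a link on $X\times X'$.
\begin{enumerate}
\item We have $\bR(\pi\times1)_*K=\cO_{\pi S,\pi S'}$, where $\pi S$ is the image of $S$ in $X_P\times X'$.
\item For $w\in W$ the complex $\cO_{\fX_w}*K$ is a link.
\item The functor $\Phi_w$ takes bundles of type $P$ to bundles of type $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough to show that $\bR(\pi\times1)_*\cO_S=\cO_{\pi S}$. The question is local on $X'$, so we may replace $S$ by a union of Schubert varieties in $X$. We use induction on the number of $B$-orbits in $S$. The irreducible case is \ref{schubert}(2).

Otherwise write $S=S_1\cup S_2$ with both unions smaller. By \ref{schubert}(1) the sequence
\begin{equation}\label{MV}
0\to\cO_{S}\to\cO_{S_1}\oplus\cO_{S_2}\to\cO_{S_1\cap S_2}\to0
\end{equation}
is exact with $S_1\cap S_2$ reduced, and the same holds in $X_P$. If $v$ is minimal in its coset, then $vP\in\pi S_j$ if and only if $vB\in S_j$. Hence $\pi(S_1\cap S_2)=\pi S_1\cap\pi S_2$. Applying $\bR\pi_*$ to \eqref{MV} now gives the claim.

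For (2), choose a reduced expression $w=s_1\cdots s_l$. By \ref{schubert}(2) we have $\cO_{\fX_w}=\cO_{\fX_{s_1}}*\dots*\cO_{\fX_{s_l}}$. For a simple reflection $s$ with minimal parabolic $P$,
$$ \cO_{\fX_s}*K=(\pi\times1)^*\,\bR(\pi\times1)_*K . $$
So (2) follows from (1). This operation preserves the structure sheaves of irreducible correspondences. Thus $\cO_{\fX_w}*\cO_{\fX_v}=\cO_{\fX_u}$ for some $u\in W$, which gives (3).
\end{proof}

\subsection{}
If $K$ is a sheaf on a product of two flag varieties, then $K(y_i,y_j)$ denotes its inverse image under the indicated coordinates.

\begin{lemma}\label{open}
Let $X_1,\dots,X_m$ be flag varieties with ample line bundles $L_1,\dots,L_m$, and let $K_j$ be a link on $X_j\times X_{j+1}$. Then the tensor product
$$ K_1(y_1,y_2)\otimes\dots\otimes K_{m-1}(y_{m-1},y_m)\otimes(L_1\boxtimes\dots\boxtimes L_m) $$
agrees with the derived one, and it has no higher cohomology.
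\end{lemma}

\begin{proof}
Write $K_j=\cO_{S_j,S_j'}$. Choose local sections $g_j$ of $G\to X_j$, and take $y_1$ and the points $g_j(y_j)^{-1}y_{j+1}$ as new local coordinates. In these coordinates the $K_j$ are inverse images from distinct factors.

Hence there are no higher Tor sheaves, and the product of the $K_j$ is the ideal of $Z'$ in $Z$. Here $Z$ is the intersection of the inverse images of the $S_j$, and $Z'$ is the part of $Z$ that lies over at least one $S_j'$. Both carry the reduced structure.

In characteristic $p$ they are compatibly split by \ref{schubert}(3), and the vanishing is [BK, Theorem 1.2.8]. Characteristic zero follows by semicontinuity [BK, \S1.6].
\end{proof}

\subsection{}
For line bundles that are not ample we use the following instead.

\begin{lemma}\label{nef}
Let $\cP$ be of type $P$, let $\cQ$ be of type $Q$, and let $\la$ be dominant. Then $H^i(X,\cQ\otimes L_\la\otimes\cP)=0$ for $i>0$.
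\end{lemma}

\begin{proof}
By \ref{PQ}(3) we may assume $\la=0$. Write $\cP=\Phi_v(L_\nu)$. For dominant $\kappa$ we have
$$ \cP\otimes\nabla(\kappa)=\Phi_v(L_\nu\otimes\nabla(\kappa)). $$
By \ref{PQ}(3) and Lemma \ref{push}(3), this bundle has a filtration with quotients of type $P$.

Let $M$ be the fibre of $\cQ\otimes\cP$. Then \ref{PQ}(2) gives $H^i(B,M\otimes\nabla(\kappa))=0$ for $i>0$. The $G$-module $k[G]$ has an increasing filtration with quotients $\nabla(\kappa)$, see [J, II.4.20]. Therefore $H^i(X,\cQ\otimes\cP)=H^i(B,M\otimes k[G])$ vanishes for $i>0$.
\end{proof}

\section{Closed chains}

\subsection{}
The next proposition allows us to identify the two ends of a chain. It places no condition on $x$.

\begin{proposition}\label{trace}
Let $K$ be a bounded complex of coherent sheaves on $X_P\times X_P$. Assume that
$$ H^i\bigl(X\times X,\ (\pi\times\pi)^*K\otimes(\cQ\boxtimes\cP)\bigr)=0\qquad (i>0) $$
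for all $\cQ$ of type $Q$ and all $\cP$ of type $P$. Then for every $x\in G$,
$$ H^i(X_P,\bL\iota_x^*K)=0\qquad (i>0). $$
\end{proposition}

\begin{proof}
We have $\bL\iota_x^*(\pi\times\pi)^*K=\pi^*\bL\iota_x^*K$, and $\pi^*$ does not change cohomology. So we may assume $P=B$. Consider
$$ a:G\times X\to X\times X,\qquad (g,y)\mapsto(y,gy). $$
This map is $G\times G$-equivariant for the action $(g_1,g_2)(g,y)=(g_2gg_1^{-1},g_1y)$. Its fibre over the base point is $B$, with $B\times B$ acting by translations. So $a$ is flat and affine, and $a_*\cO$ is the homogeneous sheaf associated with $k[B]$.

By \ref{PQ}(1), this sheaf has an increasing exhaustive filtration with quotients $\cQ\boxtimes\cP$. Cohomology commutes with direct limits, so the assumption gives
$$ H^i(G\times X,a^*K)=H^i(X\times X,K\otimes a_*\cO)=0\qquad(i>0). $$

Let $q:G\times X\to G$ be the projection. As $G$ is affine, the complex $\bR q_*a^*K$ has no cohomology sheaves in positive degrees. The same is then true of its derived fibre at $x$, because the tensor product is right exact. Since $q$ is flat, base change identifies this derived fibre with $\bR\Gamma(X,\bL\iota_x^*K)$.
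\end{proof}

\subsection{}
We obtain the closed counterpart of Lemma \ref{open}.

\begin{proposition}\label{closed}
Let $n\geq1$ and $x\in G$. Let $K_1,\dots,K_n$ be links on $X_P\times X_P$, and let $L$ be ample on $X_P$. Then the complex
$$ K_1(y_1,y_2)\otimes\dots\otimes K_{n-1}(y_{n-1},y_n)\otimes K_n(y_n,xy_1)\otimes L^{\boxtimes n} $$
on $X_P^n$, with all operations derived, has no cohomology in positive degrees.
\end{proposition}

\begin{proof}
On $X_P^{n+1}$ consider
$$ F=K_1(y_1,y_2)\otimes\dots\otimes K_n(y_n,y_{n+1})\otimes(L^{\boxtimes n}\boxtimes\cO). $$
Let $K$ be its derived direct image under $(y_1,y_{n+1})$. By base change, the cohomology in question is that of $\bL\iota_x^*K$. By Proposition \ref{trace} and the projection formula, it is enough to show that
\begin{equation}\label{ends}
(\bR\pi_*\cQ)(y_1)\otimes F\otimes(\bR\pi_*\cP)(y_{n+1})
\end{equation}
has no cohomology in positive degrees.

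By Lemma \ref{push}(1) we have $\bR\pi_*\cQ=\Phi_{K'}(L_\kappa)$ for a dominant $\kappa$ and a link $K'$ on $X_P\times X(\kappa)$.

At the other end write $\cP=\Phi_v(L_\nu)$, and integrate over $y_{n+1}$. This replaces the factors $K_n$ and $\bR\pi_*\cP$ by
$$ \Phi_{K_n}(\bR\pi_*\cP)=\Phi_{(1\times\pi)^*K_n}\Phi_v(L_\nu)=\Phi_{K''}(L_\nu). $$
Here $K''$ is the derived direct image in $X_P\times X(\nu)$ of $\bigl((1\times\pi)^*K_n\bigr)*\cO_{\fX_v}$. It is a link by Lemma \ref{push}.

So the cohomology of \eqref{ends} is that of an open chain on $X(\kappa)\times X_P^n\times X(\nu)$. Its links are the transpose of $K'$, then $K_1,\dots,K_{n-1}$, and finally $K''$. Every factor carries an ample line bundle, so Lemma \ref{open} applies.
\end{proof}

\subsection{}
It remains to compare derived and ordinary inverse images. We say that $x$ is \emph{transversal} to a correspondence $S\subset X_P\times X_P$ if $\bL\iota_x^*\cO_S=\cO_{Y_S(x)}$.

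\begin{lemma}\label{transv}
If $\dim Y_w(x)=\ell(w)$, then $x$ is transversal to $\fX_w$, and $Y_w(x)$ is Cohen--Macaulay of pure dimension $\ell(w)$. A regular element is transversal to every correspondence in every $X_P\times X_P$.
\end{lemma}

\begin{proof}
The graph of $x$ is locally defined by $\dim X$ equations. The variety $\fX_w$ is Cohen--Macaulay of dimension $\dim X+\ell(w)$. Under the hypothesis, these equations therefore form a regular sequence on $\fX_w$. This proves the first statement.

Now let $x$ be regular. By \eqref{dim} it is transversal to every $\fX_w$. By induction using \eqref{MV}, it is transversal to every correspondence in $X\times X$. The case of $X_P$ follows by taking inverse images, since $\pi$ is faithfully flat.
\end{proof}

\section{Kempf vanishing}

\subsection{}
The first of our two main results is now within reach.

\begin{theorem}\label{kempf}
Let $w\in W$ and $x\in G$ satisfy $\dim Y_w(x)=\ell(w)$; for instance, let $x$ be regular. Then for every dominant $\la$,
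$$ H^i(Y_w(x),L_\la)=0\qquad(i>0). $$
\end{theorem}

\begin{proof}
Put $K=\cO_{\fX_w}\otimes(L_\la\boxtimes\cO)$. For $\cQ$ of type $Q$ and $\cP$ of type $P$ we have
$$ H^i(X\times X,K\otimes(\cQ\boxtimes\cP))=H^i(X,\cQ\otimes L_\la\otimes\Phi_w\cP). $$
This vanishes for $i>0$ by Lemma \ref{push}(3) and Lemma \ref{nef}. So Proposition \ref{trace} applies to $K$. By Lemma \ref{transv}, the complex $\bL\iota_x^*K$ is the restriction of $L_\la$ to $Y_w(x)$.
\end{proof}

\subsection{}
We record two consequences. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. Let $h_w$ be the $T$-character of the coordinate ring of $X_w\cap U^-B/B$, viewed as a rational function on $T$.

\begin{corollary}
Let $\la$ be dominant. The dimension of $H^0(Y_w(x),L_\la)$ is the same for all regular $x$. For regular $s\in T$,
$$ \operatorname{ch}H^0(Y_w(s),L_\la)=\sum_{v\in W}v\bigl(e^{-\la}h_w\bigr). $$
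In particular this character is $W$-invariant, whether or not $X_w$ is smooth.
\end{corollary}

\begin{proof}
By Theorem \ref{kempf}, the dimension is the Euler characteristic of the derived fibre at $x$ of a perfect complex on the connected variety $G$. So it does not depend on $x$.

For regular $s\in T$, the map $u\mapsto u^{-1}sus^{-1}$ is a $T$-equivariant automorphism of the variety $U^-$. It identifies $Y_w(s)\cap U^-B/B$ with $X_w\cap U^-B/B$. (The local comparison with $X_w$ is due to Lusztig, see the introduction of [BHL].) Since $Y_w(s)=v\,Y_w(v^{-1}sv)$, the chart at $vB$ is the same one twisted by $v$. The localization formula [T] now gives the stated sum as the equivariant Euler characteristic.
\end{proof}

\begin{corollary}
Assume $\dim Y_w(x)=\ell(w)$, and let $L$ be ample on $X$. Then the ring $\bigoplus_{n\geq0}H^0(Y_w(x),L^n)$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
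Put $Y=Y_w(x)$. Let $K$ be the ideal in $\cO_{\fX_w}$ of the complement of the open orbit, and let $\rho$ be the sum of the fundamental weights. Ramanathan's formula [R], in its equivariant form [GK], says that the dualizing sheaf of $\fX_w$ is $K\otimes(L_{-\rho}\boxtimes L_{-\rho})$.

In particular $K$ is a maximal Cohen--Macaulay sheaf on $\fX_w$, so that $\bL\iota_x^*K=\iota_x^*K$. The embedding $Y\subset\fX_w$ is regular, and its normal bundle has determinant $L_{2\rho}$. Hence $\omega_Y=\iota_x^*K$.

Proposition \ref{closed} with $n=1$ gives $H^i(Y,\omega_Y\otimes L^m)=0$ for $i>0$ and $m>0$. By Serre duality, $H^i(Y,L^m)=0$ for $i<\ell(w)$ and $m<0$. By Theorem \ref{kempf}, $H^i(Y,L^m)=0$ for $i>0$ and $m\geq0$. So the local cohomology of the ring vanishes below its dimension $\ell(w)+1$.
\end{proof}

\subsection{}
\begin{remark}
The argument of [BHL] for dominant weights uses an ample divisor supported on the boundary of a Bott--Samelson resolution of $Y_w(s)$. Our proof is independent of this, also in characteristic zero. We have avoided that route because of the following example.

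Let $G=SL_4$, let $s\in T$ be regular, and take the word $(i_1,\dots,i_5)=(1,2,3,2,1)$. The resolution consists of the points $(y_0,\dots,y_5)$ with $(y_{j-1},y_j)\in\fX_{s_{i_j}}$ and $y_5=sy_0$. With $i=i_j$, the boundary divisor $D_j=\{y_{j-1}=y_j\}$ has class $L_{\alpha_i-\omega_i}(y_{j-1})\otimes L_{\omega_i}(y_j)$. Let $o$ be the base point of $X$. On the curves
$$ C=\{(y,y,o,o,sy,sy)\mid y\in X_{s_2}\},\qquad C'=\{(o,y,y,y,y,o)\mid y\in X_{s_1}\} $$
the divisors $D_1,\dots,D_5$ have degrees $(-1,1,0,1,-1)$ and $(1,-1,0,-1,1)$ respectively.

The $D_j$ are smooth. They are irreducible for $j\neq3$ by \ref{regular}, and both curves lie in $D_3$. So every divisor supported on the boundary has degree zero on $C+C'$, and none of them is ample.
\end{remark}

\section{The Koszul property}

\subsection{}
A connected graded algebra $A$ is Koszul if $\Tor^A_i(k,k)$ is concentrated in degree $i$ for all $i$. We use the following criterion [PP, Chapter 2, \S5]:
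\begin{equation}\label{crit}
\parbox{0.8\textwidth}{If $A$ is Koszul and $R$ is a graded quotient of $A$ such that $\Tor^A_i(R,k)$ lies in degrees $\leq i+1$ for all $i$, then $R$ is Koszul.}
\end{equation}

In this section we fix an ample line bundle $L$ on $X_P$, a nonempty correspondence $S\subset X_P\times X_P$, and an element $x$ transversal to $S$. Put $Y=Y_S(x)$ and $A=\bigoplus_{n\geq 0}H^0(X_P,L^n)$. The algebra $A$ is Koszul by [IM], [Be].

Let $\cJ=(1\times x)^*\cI_S$. Transversality says that the derived restriction of $\cJ$ to the diagonal is the ideal sheaf $\cI_Y$. Put
$$ J=\bigoplus_{a,b\geq1}H^0\bigl(X_P^2,\cJ\otimes(L^a\boxtimes L^b)\bigr),\qquad N=\bigoplus_{n\geq2}H^0(X_P,\cI_Y\otimes L^n). $$
Then $J$ is a module over $A\otimes A$, which we grade by total degree. Restriction to the diagonal gives a map $J\to N$.

We have $x^*L\cong L$. So Lemma \ref{open} and the case $n=1$ of Proposition \ref{closed} give
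\begin{equation}\label{acyc}
H^i\bigl(X_P^2,\cJ\otimes(L^a\boxtimes L^b)\bigr)=0,\qquad H^i(X_P,\cI_Y\otimes L^a)=0
\end{equation}
for $i>0$ and $a,b\geq1$.

\subsection{}
For $F\subset\{1,\dots,n-1\}$ let $\Delta_F\subset X_P^n$ be the partial diagonal on which $y_j=y_{j+1}$ for all $j\in F$. The set $F$ divides $\{1,\dots,n\}$ into $c=n-|F|$ consecutive blocks, and $\Delta_F\cong X_P^c$.

The ideal $\cI_\Delta$ of the diagonal is a link, and it is quasi-isomorphic to $\cO\to\cO_\Delta$. So for $E\subset\{1,\dots,n-1\}$, the sheaf $\bigotimes_{j\in E}\cI_\Delta(y_j,y_{j+1})$ is quasi-isomorphic to the complex $\mathcal C_E$ with terms
$$ \mathcal C_E^m=\bigoplus_{F\subset E,\ |F|=m}\cO_{\Delta_F}. $$
Its differential is the alternating sum of the restriction maps. We apply this first to an open chain and then to a closed one.

\begin{lemma}\label{linear}
$\Tor_i^{A\otimes A}(J,k)$ is concentrated in degree $i+2$.
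\end{lemma}

\begin{proof}
These groups are computed by the two-sided bar complex, whose $i$th term is
$$ \bigoplus_{r+t=i}A_+^{\otimes r}\otimes J\otimes A_+^{\otimes t}. $$
Fix $a,b\geq1$. Put $n=a+b$ and $E=\{1,\dots,n-1\}\setminus\{a\}$, and consider
$$ \mathcal C_E\otimes\cJ(y_a,y_{a+1})\otimes L^{\boxtimes n}. $$
On each $\Delta_F$ the map $(y_a,y_{a+1})$ is a projection onto two distinct factors. Hence this tensor product is the derived one. By \eqref{acyc} and the K\"unneth formula, its terms have no higher cohomology.

Its complex of global sections is the part of the bar complex of bidegree $(a,b)$, since merging two blocks corresponds to multiplying two neighbouring factors. The term $\mathcal C_E^m$ corresponds to $i=n-2-m$.

Translation by $x$ in the last $b$ factors preserves the $\Delta_F$ and turns $\cJ$ into the link $\cI_S$. By Lemma \ref{open}, the complex of sections is therefore exact for $m>0$. So homology occurs only when $n=i+2$.
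\end{proof}

\begin{lemma}\label{hoch}
For $i\geq1$ the module $\Tor_i^{A\otimes A}(J,A)$ is concentrated in degree $i+2$. The map $J\otimes_{A\otimes A}A\to N$ is surjective, and its kernel is concentrated in degree $2$.
\end{lemma}

\begin{proof}
These Tor modules are computed by the normalized Hochschild complex. We augment it by the restriction map:
\begin{equation}\label{HH}
\dots\to J\otimes A_+^{\otimes2}\to J\otimes A_+\to J\to N\to0 .
\end{equation}
Fix $n\geq2$. Put $E=\{1,\dots,n-1\}$, and consider
$$ \mathcal C_E\otimes^{\bL}\cJ(y_n,y_1)\otimes L^{\boxtimes n}. $$

Suppose $F\neq E$, with blocks of sizes $n_1,\dots,n_c$. Then $c\geq2$, and $(y_n,y_1)$ is a projection of $\Delta_F$ onto two distinct factors. The corresponding term is a sheaf whose space of sections is
$$ J_{n_c,n_1}\otimes A_{n_2}\otimes\dots\otimes A_{n_{c-1}} . $$
For $F=E$ the term is $\cI_Y\otimes L^n$ by transversality, and its space of sections is $N_n$. By \eqref{acyc}, none of these sheaves has higher cohomology.

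So the cohomology of our complex is computed by its global sections, and these form the degree $n$ part of \eqref{HH}. The term $\mathcal C^m_E$ corresponds to $J\otimes A_+^{\otimes(n-2-m)}$ for $m\leq n-2$, and to $N$ for $m=n-1$.

On the other hand, our complex is the closed chain of Proposition \ref{closed} with $K_1=\dots=K_{n-1}=\cI_\Delta$ and $K_n=\cI_S$. It therefore has no cohomology for $m>0$. Thus in degree $n$ the complex \eqref{HH} is exact except at $J\otimes A_+^{\otimes(n-2)}$, as claimed.
\end{proof}

\subsection{}
Comparing the two lemmas gives the second main result. By Lemma \ref{transv}, it applies to every $Y_w(x)$ of dimension $\ell(w)$, and to every nonempty $Y_S(x)$ with $x$ regular.

\begin{theorem}\label{koszul}
Let $L$ be ample on $X_P$. Let $x$ be transversal to the nonempty correspondence $S\subset X_P\times X_P$, and put $Y=Y_S(x)$.
\begin{enumerate}
\item The restriction $H^0(X_P,L^n)\to H^0(Y,L^n)$ is surjective for all $n\geq1$.
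\item The homogeneous coordinate ring $R=k\oplus\bigoplus_{n\geq1}H^0(Y,L^n)$ is Koszul. Moreover $\Tor_i^A(R,k)$ lies in degrees $\leq i+1$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{acyc}.

For (2), tensor a minimal free resolution of $J$ over $A\otimes A$ with $A$. By Lemma \ref{linear} we obtain a complex $C$ of free $A$-modules in which $C_i$ is generated in degree $i+2$. Let $D$ be the augmented complex
$$ \dots\to C_1\to C_0\to N\to0, $$
with $N$ in homological degree $-1$.

By Lemma \ref{hoch}, each $H_i(D)$ is concentrated in degree $i+2$. As an $A$-module it is therefore a direct sum of copies of $k$. Since $A$ is Koszul, the spectral sequence
$$ \Tor^A_j(H_i(D),k)\Longrightarrow\Tor^A_{i+j}(D,k) $$
shows that $\Tor^A_i(D,k)$ is concentrated in degree $i+2$. The same is true of $\Tor^A_i(C,k)$. The exact sequence
$$ \Tor_i^A(C,k)\to\Tor_i^A(N,k)\to\Tor_{i-1}^A(D,k) $$
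now shows that $\Tor_i^A(N,k)$ lies in degrees $\leq i+2$.

Let $I$ be the kernel of $A\to R$. Then $N=I_{\geq2}$, and $I/N$ is a sum of copies of $k$ in degree $1$. Hence $\Tor_i^A(I,k)$ also lies in degrees $\leq i+2$. This module equals $\Tor_{i+1}^A(R,k)$, which proves the stated bound. By \eqref{crit}, the ring $R$ is Koszul.
\end{proof}

\begin{corollary}
Let $x$ be regular and $L$ ample on $X$. Then the homogeneous ideal of $Y_w(x)$ in the projective space $\mathbb P(H^0(X,L)^*)$ is generated by linear and quadratic forms.
\end{corollary}

\begin{proof}
A Koszul algebra is defined by quadratic relations among its elements of degree one.
\end{proof}

\end{document}
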